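\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[The integrated wave kernel bound]{A short proof of the integrated wave kernel bound for Hamiltonians with a scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beceanu and Goldberg showed that, for $H=-\Delta+V$ on $\R^3$ with $V$ in a scaling-critical Kato class, the kernel of $H^{-1/2}\sin(t\sqrt H)P_c$ has total variation in time at most $C/|x-y|$. We give a short proof under the same hypotheses.

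The factor $1/|x-y|$ is obtained by commuting the resolvent with a Lipschitz function. What remains is to invert one operator on the unweighted space $L^1(\R^{1+3})$, and this is done directly.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main theorem of Beceanu and Goldberg~\cite{BG3}. That theorem bounds the time integral of the perturbed wave kernel in three dimensions by a multiple of the free Green's function, and the spectral multiplier estimates of~\cite{BG3} are built on it.

The proof has two parts. An algebraic identity reduces the pointwise bound to an $L^1$ estimate with no weights. The $L^1$ estimate then follows from the Fredholm alternative and Neumann series.

\subsection{Setup}
Let $\K$ be the space of functions on $\R^3$ for which the global Kato norm
$$
\|V\|_\K:=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|}{|x-y|}\dd x
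$$
is finite, and let $\K_0$ be the closure of $C_c^\infty$ in $\K$. For real $V\in\K_0$, the operator $H=-\Delta+V$ is defined as a form sum on $H^1(\R^3)$. It is self-adjoint and bounded below, with essential spectrum $[0,\infty)$; see~\cite{Si,BG2}.

For $\im\lambda\ge0$ let $G(\lambda)$ be the operator with kernel
$$
G(\lambda)(x,y)=\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}.
$$
When $\im\lambda>0$ this is $(-\Delta-\lambda^2)^{-1}$. As in~\cite{BG1,BG3}, zero is an \emph{eigenvalue or resonance} of $H$ if the equation $w+G(0)Vw=0$ has a nonzero solution with $(1+|x|)^{-s}w\in L^2$ for all $s>\frac12$. We assume that this does not happen and that $H$ has no positive eigenvalues. The projection onto the continuous spectrum is then $P_c=\mathbf 1_{(0,\infty)}(H)$. Negative eigenvalues are allowed.

Even for $V=0$ the wave kernel is a measure in $t$ and not a function, so we specify what its time integral means. For $\psi\in C_c^\infty(\R)$ put
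\begin{equation}\label{eq:Spsi}
S_\psi:=\int_\R\psi(t)\frac{\sin(t\sqrt H)}{\sqrt H}P_c\dd t=m_\psi(H),\qquad
m_\psi(E)=\mathbf 1_{E>0}\int_\R\psi(t)\frac{\sin(t\sqrt E)}{\sqrt E}\dd t.
\end{equation}
By \cite[Theorem B.7.1]{Si}, for a Kato class potential on $\R^3$ the operator $m(H)$ has a jointly continuous kernel whenever $m$ is Borel and $|m(E)|\les(1+|E|)^{-\alpha}$ for some $\alpha>\frac32$. This applies to $m_\psi$, which is bounded and rapidly decreasing. The wave kernel at the point $(x,y)$ is the functional $\psi\mapsto S_\psi(x,y)$, and
\begin{equation}\label{eq:meaning}
\int_\R\Bigl|\frac{\sin(t\sqrt H)}{\sqrt H}P_c(x,y)\Bigr|\dd t:=\sup\bigl\{|S_\psi(x,y)|:\psi\in C_c^\infty(\R),\ \|\psi\|_\infty\le1\bigr\}.
\end{equation}
When the supremum is finite, the kernel is a finite measure in $t$ and \eqref{eq:meaning} is its total variation. For $V=0$ the value is $(2\pi|x-y|)^{-1}$.

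\subsection{Summary of results}
We prove the following statement, which is \cite[Theorem 2.1]{BG3}.

\begin{introtheorem}[Theorem~\ref{thm:main}]
Let $V\in\K_0$ be real. Suppose that zero is neither an eigenvalue nor a resonance of $H$ and that $H$ has no positive eigenvalues. Then for all $x\ne y$
$$
\int_\R\Bigl|\frac{\sin(t\sqrt H)}{\sqrt H}P_c(x,y)\Bigr|\dd t\les\frac1{|x-y|}.
$$
\end{introtheorem}

The idea is as follows. Write $R=G(I+VG)^{-1}$ for the perturbed resolvent. Multiplication by a function $\phi$ commutes with $V$, so formally
\begin{equation}\label{eq:formal}
[\phi,R]=(I+GV)^{-1}\,[\phi,G]\,(I+VG)^{-1}.
\end{equation}
If $\phi$ is $1$-Lipschitz, the kernel of $[\phi,G]$ is $e^{i\lambda|x-y|}$ times a function bounded by $1/4\pi$. In the time variable, it is a delay followed by a bounded multiplication. The two outer factors in~\eqref{eq:formal} are transposes of each other. Hence an $L^1$ bound for $(I+VG)^{-1}$ in space and time controls $(\phi(x)-\phi(y))R(x,y)$, and we may choose $\phi$ with $\phi(x)-\phi(y)=|x-y|$.

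The same argument gives the uniform bound on resolvent kernels from~\cite{BG3}; see Corollary~\ref{cor:resolvent}.

\subsection{Comparison with previous results}
The proof in~\cite{BG3} conjugates the resolvent identity by the weight $|\cdot-y|$. For each $y$ it inverts the result in an algebra of operators on $\K$, using the abstract Wiener theorem of~\cite{BG2} and Agmon's high-energy estimate~\cite{Ag}, and then transfers the inverse to an algebra over $L^\infty$. Uniformity in $y$ needs a further continuity argument, and the limit $|y|\to\infty$ needs the unweighted inversion theorem of~\cite{BG1}. A second route is suggested in \cite[Remark 2.2]{BG3}. It would combine the time-weighted estimate of \cite[Theorem 1]{BG2}, itself a consequence of Wiener inversion, with finite speed of propagation and an analysis of the eigenprojections. The sequels~\cite{BG4,BG5} take the theorem as an input.

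Here only the unweighted inversion is needed, and we include its proof. Identity~\eqref{eq:formal} replaces the weighted algebras and the uniformity argument of the first route, as well as the light cone and bound state analysis of the second. No abstract Wiener theorem or high-energy resolvent estimate is quoted. Beyond the facts about $H$ recalled in the setup, we use only textbook analysis.

Several ingredients come from earlier work. Identity~\eqref{eq:formal} is a spatial analogue of the formula for $\partial_\lambda R$ used in \cite[Section 2]{BG1}, and the use of weights that commute with the potential goes back at least to Combes and Thomas~\cite{CT}. Lemma~\ref{lem:spacetime} is essentially \cite[Theorem 2]{BG1}. We prove it by Wiener's method of patching local inverses, which was adapted to operators in~\cite{Be,BG1}. At high frequency we replace the resolvent estimates of~\cite{BG1} by a compactness argument for the second iterate; that the second iterate is enough was observed in~\cite{BG4}. The exclusion of embedded resonances in Lemma~\ref{lem:fixed} is a short version of an argument of Agmon~\cite{Ag}, in the $L^1$ form of Goldberg and Schlag~\cite{GS}. The new point is the use of~\eqref{eq:formal} to obtain the spatial decay.

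\subsection{Notations}
The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\|\cdot\|_1$ is the $L^1$ norm in all variables present. Fourier transforms are taken in time only:
$$
\widehat F(\lambda)=\int_\R e^{i\lambda t}F(t)\dd t.
$$
We write $T(\lambda)=VG(\lambda)$ and $X=L^1(\R^3)\cap\K$. Since $\iint|u(x)u(y)|\,|x-y|^{-1}\dd x\dd y\le\|u\|_1\|u\|_\K$, we have $X\subset H^{-1}$.

\section{The integrated bound for the sine propagator}

\begin{theorem}\label{thm:main}
Let $V\in\K_0$ be real. Suppose that zero is neither an eigenvalue nor a resonance of $H=-\Delta+V$ and that $H$ has no positive eigenvalues. Then there is $M<\infty$ such that for all $x\ne y$
\begin{equation}\label{eq:main}
\int_\R\Bigl|\frac{\sin(t\sqrt H)}{\sqrt H}P_c(x,y)\Bigr|\dd t\le\frac{M^2}{2\pi|x-y|}.
\end{equation}
\end{theorem}

\begin{observation}
The constant $M$ is the norm of the inverse in Lemma~\ref{lem:spacetime} below. For $V=0$ it equals $1$, and \eqref{eq:main} is an equality.
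\end{observation}

\begin{proof}
For $\lambda,\lambda'$ in the closed upper half-plane, the formula for the kernel of $G$ gives
\begin{equation}\label{eq:G}
\|G(\lambda)u\|_\infty\le\frac{\|u\|_\K}{4\pi},\qquad
\|G(\lambda)u-G(\lambda')u\|_\infty\le\frac{|\lambda-\lambda'|}{4\pi}\|u\|_1.
\end{equation}
It also shows that $T(\lambda)$ has norm at most $\|V\|_\K/4\pi$ on $L^1$ and on $\K$, hence on $X$. The counterpart of $T(\lambda)$ in the time variable is
$$
\T F(t,x):=V(x)\int_{\R^3}\frac{F(t-|x-y|,y)}{4\pi|x-y|}\dd y.
$$
By Fubini's theorem, $\T$ has norm at most $\|V\|_\K/4\pi$ on $L^1(\R^{1+3})$, and $\widehat{\T F}(\lambda)=T(\lambda)\widehat F(\lambda)$ for real $\lambda$. Both $T(\lambda)$ and $\T$ are linear in $V$, so replacing $V$ by a nearby test function changes them little in norm.

We need two lemmas, both under the hypotheses of the theorem. Their proofs come at the end of the section.

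\begin{lemma}\label{lem:fixed}
For each $\lambda\in\R$, the operator $I+T(\lambda)$ is invertible on $X$ and on $L^1(\R^3)$.
\end{lemma}

\begin{lemma}\label{lem:spacetime}
The operator $I+\T$ is invertible on $L^1(\R^{1+3})$.
\end{lemma}

Let $M=\|(I+\T)^{-1}\|$. Fix $f,g\in C_c^\infty(\R^3)$ whose supports are at distance $d>0$. For real $\lambda$ define
$$
u=(I+T(\lambda))^{-1}f\in X,\qquad v=(I+T(\lambda))^{-1}g\in X,\qquad r(\lambda)=\langle G(\lambda)u,g\rangle.
$$

\emph{Step 1: the commutator.} Write $G=G(\lambda)$. Since $f=u+VGu$ and $g=v+VGv$, the potential cancels in the pointwise identity
$$
g\,Gu-f\,Gv=v\,Gu-u\,Gv.
$$
Multiply by $\phi(x)=\min(\dist(x,\supp f),d)$ and integrate. This function is bounded and $1$-Lipschitz, vanishes on $\supp f$, and equals $d$ on $\supp g$. All integrals converge absolutely because $u,v\in X$. The kernel of $G$ is symmetric, so we obtain
\begin{equation}\label{eq:key}
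d\cdot r(\lambda)=\iint\frac{\phi(x)-\phi(y)}{4\pi|x-y|}\,e^{i\lambda|x-y|}\,v(x)u(y)\dd x\dd y.
\end{equation}

\emph{Step 2: passage to the time variable.} Let $\gamma_\epsilon(t)$ be the Gaussian with $\widehat\gamma_\epsilon(\lambda)=e^{-\epsilon\lambda^2}$, so that $\|\gamma_\epsilon\|_1=1$. Set
$$
U=(I+\T)^{-1}(\gamma_\epsilon\otimes f),\qquad W=(I+\T)^{-1}(\gamma_\epsilon\otimes g).
$$
By Lemma~\ref{lem:fixed}, $\widehat U(\lambda)=e^{-\epsilon\lambda^2}u$ and $\widehat W(\lambda)=e^{-\epsilon\lambda^2}v$. Define
$$
h_\epsilon(t)=\frac1d\iint\frac{\phi(x)-\phi(y)}{4\pi|x-y|}\,\bigl(W(\cdot,x)*U(\cdot,y)\bigr)(t-|x-y|)\dd x\dd y.
$$
The fraction under the integral is at most $1/4\pi$ in absolute value. Thus Fubini's theorem and~\eqref{eq:key} give
\begin{equation}\label{eq:h}
\|h_\epsilon\|_1\le\frac{M^2}{4\pi d}\|f\|_1\|g\|_1,\qquad \widehat h_\epsilon(\lambda)=e^{-2\epsilon\lambda^2}r(\lambda).
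\end{equation}
In particular, $r$ is bounded on $\R$.

\emph{Step 3: Stone's formula.} The map $\lambda\mapsto T(\lambda)$ is continuous in the operator norm of $X$ on $\im\lambda\ge0$. This follows from~\eqref{eq:G} for $V\in C_c^\infty$, and in general by approximation. So the definition of $r$ extends continuously to a neighborhood of $\R$ in the closed upper half-plane. At a point of this neighborhood with $\lambda^2\notin\R$, the function $G(\lambda)u$ lies in $H^1$ and satisfies $(H-\lambda^2)G(\lambda)u=u+T(\lambda)u=f$. Hence $r(\lambda)=\langle(H-\lambda^2)^{-1}f,g\rangle$ there, and the boundary values of the resolvent at $E\pm i0$, $E>0$, are given by $r(\pm\sqrt E)$.

Let $\psi\in C_c^\infty(\R)$ and $\sigma(\lambda)=\int\psi(t)\sin(t\lambda)\dd t$, an odd Schwartz function. By~\eqref{eq:Spsi} and Stone's formula,
$$
\langle S_\psi f,g\rangle=\frac1{2\pi i}\int_0^\infty\frac{\sigma(\sqrt E)}{\sqrt E}\bigl(r(\sqrt E)-r(-\sqrt E)\bigr)\dd E
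=\frac1{\pi i}\int_\R\sigma(\lambda)r(\lambda)\dd\lambda.
$$
By dominated convergence and Fourier inversion, this equals
$$
\lim_{\epsilon\to0}\frac1{\pi i}\int_\R\sigma(\lambda)\widehat h_\epsilon(\lambda)\dd\lambda
=\lim_{\epsilon\to0}\int_\R\bigl(\psi(t)-\psi(-t)\bigr)h_\epsilon(t)\dd t.
$$
Therefore~\eqref{eq:h} yields
$$
|\langle S_\psi f,g\rangle|\le\frac{M^2}{2\pi d}\|\psi\|_\infty\|f\|_1\|g\|_1.
$$
Now let $f$ and $g$ be nonnegative with integral one, and let their supports shrink to $y$ and $x$ respectively. Then $d\to|x-y|$ and $\langle S_\psi f,g\rangle\to S_\psi(x,y)$. In view of~\eqref{eq:meaning}, this proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
First, $T(\lambda)$ is compact on $X$ and on $L^1$. By approximation we may check this for $V\in C_c^\infty$, supported in a ball $B$. The map $y\mapsto VG(\lambda)(\cdot,y)\in L^2(B)$ is continuous and vanishes at infinity, so its range is relatively compact. The image under $T(\lambda)$ of the unit ball of $L^1$ lies in the closed absolutely convex hull of that range. Thus $T(\lambda):L^1\to L^2(B)$ is compact, and the inclusions $L^2(B)\subset X\subset L^1$ are continuous.

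Next we show that $I+T(\lambda)$ is injective on $X$. Suppose $u\in X$ and $u+T(\lambda)u=0$. Then $w=G(\lambda)u$ is bounded and $u=-Vw$, so it suffices to show that $w=0$.

If $\lambda=0$, then $w+G(0)Vw=0$. For $s>\frac12$ the $L^2_x$ norm of $(1+|x|)^{-s}|x-y|^{-1}$ is bounded uniformly in $y$, so $(1+|x|)^{-s}w\in L^2$ by Minkowski's inequality. The hypothesis at zero forces $w=0$.

If $\lambda\ne0$, let $w_\epsilon=G(\lambda+i\epsilon)u\in H^1$. Pair the equation $(-\Delta-(\lambda+i\epsilon)^2)w_\epsilon=u$ with $\bar w_\epsilon$ and take imaginary parts. Since $\langle\bar u,w\rangle=-\int V|w|^2$ is real, we get
$$
2\lambda\epsilon\|w_\epsilon\|_2^2=\im\langle\bar u,w_\epsilon\rangle=\im\langle\bar u,w_\epsilon-w\rangle.
$$
By~\eqref{eq:G}, $\|w_\epsilon-w\|_\infty\le\epsilon\|u\|_1/4\pi$. Hence $\|w_\epsilon\|_2^2\le\|u\|_1^2/(8\pi|\lambda|)$, and $w\in L^2$ by Fatou's lemma. Then $-\Delta w=\lambda^2w+u\in H^{-1}$, so $w\in H^1$ and $Hw=\lambda^2w$. As there are no positive eigenvalues, $w=0$.

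By the Fredholm alternative, $I+T(\lambda)$ is invertible on $X$. On $L^1$ it is Fredholm of index zero, and its closed range contains the dense subspace $X$. So it is invertible on $L^1$ too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spacetime}]
Injectivity follows from Lemma~\ref{lem:fixed} by taking the Fourier transform. For surjectivity, call an open set $\Omega\subset\R$ \emph{good} if there is a bounded invertible operator $A$ on $L^1(\R^{1+3})$ such that
$$
\widehat{AF}(\lambda)=(I+T(\lambda))\widehat F(\lambda)\qquad\text{for all }\lambda\in\Omega\text{ and }F\in L^1(\R^{1+3}).
$$
We show that every real point, and also infinity, has a good neighborhood. Fix a Schwartz function $\eta$ with $\widehat\eta=1$ on $[-1,1]$ and $\supp\widehat\eta\subset[-2,2]$, and write $\eta_\delta(t)=\delta\eta(\delta t)$.

\emph{Near $\lambda_0\in\R$.} Let $Q_\delta$ be convolution in $t$ with $e^{-i\lambda_0t}\eta_\delta(t)$, and let $T(\lambda_0)$ act in the $x$ variable. The operator $D_\delta=Q_\delta(\T-T(\lambda_0))$ has a kernel of absolute value
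$$
\frac{|V(x)|}{4\pi|x-y|}\,\bigl|\eta_\delta(t-s-|x-y|)-\eta_\delta(t-s)\bigr|.
$$
The integral of the last factor in $t$ is at most $\delta|x-y|\,\|\eta'\|_1$. Hence $\|D_\delta\|\le\delta\|\eta'\|_1\|V\|_1/4\pi$ when $V\in C_c^\infty$. The operators $Q_\delta$ are uniformly bounded, so by approximation $\|D_\delta\|\to0$ as $\delta\to0$ for every $V\in\K_0$. By Lemma~\ref{lem:fixed} and a Neumann series, $A=I+T(\lambda_0)+D_\delta$ is invertible for small $\delta$. Since $Q_\delta$ multiplies $\widehat F$ by $\widehat\eta((\lambda-\lambda_0)/\delta)$, the interval $|\lambda-\lambda_0|<\delta$ is good.

\emph{Near infinity.} Let $\Pi_L F=F-\eta_L*F$, with convolution in $t$. These operators are uniformly bounded and commute with $\T$. We claim that
\begin{equation}\label{eq:high}
\|\Pi_L\T^2\|\to0\qquad\text{as }L\to\infty.
\end{equation}
Again we may assume $V\in C_c^\infty$. Applying the definition of $\T$ twice gives
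$$
\T^2F(t,x)=\iint k_y(t-s,x-y)F(s,y)\dd s\dd y,
$$
where $k_y$ is the image of the measure $a_y(z,x)\dd z\dd x$ under the map $\Phi:\R^6\to\R^{1+3}$, and
$$
a_y(z,x)=\frac{V(y+x)V(y+z)}{16\pi^2|x-z|\,|z|},\qquad \Phi(z,x)=(|z|+|x-z|,\,x).
$$
The map $\Phi$ is a smooth submersion off the closed null set where $z$ lies on the segment from $0$ to $x$. So preimages of null sets are null, and taking images under $\Phi$ is a contraction from $L^1(\R^6)$ to $L^1(\R^{1+3})$. The map $y\mapsto a_y\in L^1(\R^6)$ is continuous by dominated convergence, and
$$
\|a_y\|_1\le\frac{\|V\|_\K}{16\pi^2}\int\frac{|V(z)|}{|z-y|}\dd z\to0\qquad\text{as }|y|\to\infty.
$$
Thus $\{k_y:y\in\R^3\}$ is relatively compact in $L^1(\R^{1+3})$. Since $\eta_L$ is an approximate identity, $\Pi_L\to0$ uniformly on compact sets. Hence $\|\Pi_L\T^2\|\le\sup_y\|\Pi_Lk_y\|_1\to0$, which is~\eqref{eq:high}.

For large $L$, the operator $(\Pi_L\T)^2=\Pi_L(\Pi_L\T^2)$ therefore has norm less than one, and $A=I+\Pi_L\T$ is invertible. Since $\Pi_L$ multiplies $\widehat F$ by $1-\widehat\eta(\lambda/L)$, the set $\Omega_0=\{|\lambda|>2L\}$ is good.

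\emph{Patching.} Cover $[-2L,2L]$ by good intervals $\Omega_1,\dots,\Omega_n$, and let $A_j$ be the operator attached to $\Omega_j$, $0\le j\le n$. Choose $\chi_j\in C_c^\infty(\Omega_j)$, $1\le j\le n$, whose sum is $1$ on $[-2L,2L]$, and put $\chi_0=1-\chi_1-\dots-\chi_n$. Each $\chi_j$ vanishes outside $\Omega_j$ and is the Fourier transform of a finite measure $\mu_j$ on $\R$. Given $F\in L^1(\R^{1+3})$, set
$$
U=\sum_{j=0}^n\mu_j*A_j^{-1}F.
$$
Then $\|U\|_1\les\|F\|_1$ and $(I+T(\lambda))\widehat U(\lambda)=\sum_j\chi_j(\lambda)\widehat F(\lambda)=\widehat F(\lambda)$ for every $\lambda$. That is, $(I+\T)U=F$.
\end{proof}

\section{The perturbed resolvent kernel}

For real $\lambda$ let $R(\lambda)=G(\lambda)(I+T(\lambda))^{-1}$. As in Step 3 above, this is the boundary value of $(H-(\lambda+i\epsilon)^2)^{-1}$. The estimate~\eqref{eq:h} also gives \cite[Corollary 3.1]{BG3}.

\begin{corollary}\label{cor:resolvent}
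Under the hypotheses of Theorem~\ref{thm:main}, for each $\lambda\in\R$ the operator $R(\lambda)$ has a kernel satisfying
$$
|R(\lambda)(x,y)|\le\frac{M^2}{4\pi|x-y|}\qquad\text{for almost every }(x,y).
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:fixed}, $R(\lambda)$ is bounded from $L^1$ to $L^2(B)$ for every ball $B$. By the Dunford--Pettis theorem it has a locally integrable kernel. Letting $\epsilon\to0$ in~\eqref{eq:h} gives
$$
|\langle R(\lambda)f,g\rangle|\le\frac{M^2\|f\|_1\|g\|_1}{4\pi\dist(\supp f,\supp g)}.
$$
Take $f$ and $g$ to be standard mollifiers centered at $y$ and $x$, where $(x,y)$ is a Lebesgue point of the kernel with $x\ne y$, and let their common radius tend to zero.
\end{proof}

\end{document}
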